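\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newenvironment{dwd}{\par\noindent{\bf Proof.}}{\par\rightline{$\blacksquare$}}
\newtheorem{theo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{colo}{Corollary}
\def\E{\mathbf{E}}
\def\va{\varepsilon}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cS{{\cal S}}

\begin{document}
\title{\bf Continuity of random fields and convergence of double orthogonal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a probability measure $\nu$ on the unit square which has uniform marginals we associate an explicit family of rectangles, called bricks. We prove that all random fields whose rectangular increments satisfy $\E X(R)^2\ls\nu(R)$ are sample bounded on a compact set $T=T_1\times T_2$ if and only if there is a probability measure $m$ on $T$ such that
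$$
\sup_{t\in T}\ \sum_{B:\;t\in\bar B}\sqrt{\frac{\nu(B)}{m(\bar B)}}<\infty ,
$$
the sum being over bricks. The condition implies sample continuity, and it is necessary already for fields with orthogonal increments. As a consequence we characterize the arrays $(a_{ij})$ for which $\sum a_{ij}\phi_{ij}$ converges a.s.\ for every orthonormal system, and we find the Rademacher--Menshov constant of every array up to a universal factor. This solves the two-parameter case of a problem of Paszkiewicz.
\end{abstract}

\section{Introduction}

A rectangle is a set $R=(a,b]\times(c,d]\subset(0,1]^2$. Its closure is $\bar R$, and we write $R_t=(0,t_1]\times(0,t_2]$. A random field is a real process $X(t)$, $t\in[0,1]^2$, which vanishes when $t_1t_2=0$. Its increment over $R$ is
$$
X(R)=X(b,d)-X(a,d)-X(b,c)+X(a,c).
$$
The letter $K$ stands for universal constants, which may change from line to line. Logarithms are to the base $2$, and $0/0=0\cdot\infty=0$.
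\smallskip

\noindent
We fix a copula $\nu$, that is, a Borel probability measure on $(0,1]^2$ with uniform marginals. We also fix a compact set $T=T_1\times T_2\subset[0,1]^2$ containing $(1,1)$, and denote by $\cP(T)$ the Borel probability measures on $T$. A field has {\em $\nu$-bounded increments} if
\begin{equation}\label{inc}
\E X(R)^2\ls\nu(R)\quad\mbox{for every rectangle }R,
\end{equation}
and {\em orthogonal increments} if $\E X(s)X(t)=\nu(R_s\cap R_t)$ for all $s,t$. We put
$$
\cS(T,\nu):=\sup\big(\E\max_{t\in F}X(t)^2\big)^{1/2},
$$
the supremum being over finite sets $F\subset T$ and fields with orthogonal increments.
\smallskip

\noindent
For a process with increments bounded in an Orlicz norm, majorizing measures give sample boundedness \cite{Tal,Bed1} and moduli of continuity \cite{KR,Bed2}. For power functions the converse statements are delicate; the one in \cite{Bed2}, for instance, requires a change of the exponent. An exact converse is the theorem of Paszkiewicz \cite{Pas}, reproved by Bednorz \cite{Bed3}: if $\sum a_n^2=1$, then $\sum a_n\phi_n$ converges a.s.\ for all orthonormal systems if and only if the closure of $\{\sum_{i\ls n}a_i^2:n\gs1\}$ carries a probability measure $m$ with
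$$
\sup_t\int_0^1m(\{s:|s-t|\ls u^2\})^{-1/2}du<\infty .
$$
The same question for multiple series was asked by Paszkiewicz, among others (see \cite{Ole}). For double series Agnew \cite{Agn} showed that $\sum a_{ij}^2\log^2(2i)\log^2(2j)<\infty$ is sufficient, and M\'oricz \cite{Mor} treated conditions of type (\ref{inc}). M\'oricz and Tandori \cite{MT} showed that Agnew's condition is necessary for monotone arrays. The criterion for general arrays announced in \cite{Ole} is not correct, see Remark \ref{olej}.

The theory on metric spaces does not answer the question. For a constant $N\times N$ array it gives a power of $N$ where the truth is $\log^2N$, since the metric $\|X(s)-X(t)\|_2$ ignores the cancellation in $X(R)$. We therefore replace balls by rectangles adapted to $\nu$.
\smallskip

\noindent
Let $\cD_k$, $k\gs0$, be the family of intervals $((i-1)4^{-k},i4^{-k}]\subset(0,1]$. For $I,J\in\cD_k$ we call $[I]:=I\times(0,1]$ a {\em column}, $(0,1]\times J$ a {\em row} and $I\times J$ a {\em square} of generation $k$. A column is a stack of $4^k$ squares. The {\em median} of a stack of consecutive squares is the lowest square such that the part below it and the part above it each carry at most half of the $\nu$-mass of the stack. {\em Vertical bricks} of generation $k$ are defined by two rules:
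\begin{itemize}
\item every column of generation $k$ is a brick;
\item the parts of a brick below and above its median, if nonempty, are bricks.
\end{itemize}
{\em Horizontal bricks} are obtained from rows in the same way. Unless stated otherwise, a sum over $B$ extends over bricks of both kinds and all generations. For $m\in\cP(T)$ we define
$$
\cM(m):=\sup_{t\in T}\sum_{B:\;t\in\bar B}\sqrt{\frac{\nu(B)}{m(\bar B)}},\qquad
\cM(T,\nu):=\inf_{m\in\cP(T)}\cM(m).
$$
\begin{theo}\label{t1}
Let $\cM(m)<\infty$. If $X$ has $\nu$-bounded increments and is separable on $T$, then it is a.s.\ continuous on $T$ and
$$
\big(\E\sup_{t\in T}X(t)^2\big)^{1/2}\ls15\,\cM(m).
$$
\end{theo}
The main result of the paper is the converse, which holds with no assumption on $\nu$ or on $T_1,T_2$.
\begin{theo}\label{t2}
We have $\cM(T,\nu)\ls K\cS(T,\nu)$. If $\cM(T,\nu)=\infty$, then some field with orthogonal increments is a.s.\ unbounded on a countable subset of $T$.
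\end{theo}
We now turn to series. Let $a=(a_{ij})_{i,j\gs1}$ be real numbers. Square summability is necessary for convergence, so we assume $\sum a_{ij}^2=1$. Put
$$
x_i=\sum_{p\ls i}\sum_qa_{pq}^2,\qquad y_j=\sum_p\sum_{q\ls j}a_{pq}^2,\qquad R_{ij}=(x_{i-1},x_i]\times(y_{j-1},y_j].
$$
Let $\nu_a$ be the copula which spreads the mass $a_{ij}^2$ uniformly over $R_{ij}$, and let $T_a=\{x_1,x_2,\dots,1\}\times\{y_1,y_2,\dots,1\}$. For an orthonormal system $(\phi_{ij})$ on a probability space we write $S_{ij}=\sum_{p\ls i,\,q\ls j}a_{pq}\phi_{pq}$. Let $\cS(a)$ be the supremum of $\|\sup_{i,j}|S_{ij}|\,\|_2$ over all such systems.
\begin{theo}\label{t3}
We have $K^{-1}\cM(T_a,\nu_a)\ls\cS(a)\ls15\,\cM(T_a,\nu_a)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] for every orthonormal system, $S_{ij}$ converges a.s.\ as $\min\{i,j\}\to\infty$;
\item[(ii)] for every orthonormal system, the double series converges a.s.\ as in (i), together with all its rows and columns;
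\item[(iii)] for every orthonormal system, $\sup_{i,j}|S_{ij}|<\infty$ a.s.;
\item[(iv)] there is $m\in\cP(T_a)$ such that $\cM(m)<\infty$ for the copula $\nu_a$.
\end{itemize}
\end{theo}
For homogeneous arrays the criterion reduces to counting boxes.
\begin{colo}\label{c1}
Let $E\subset\{1,\dots,4^n\}^2$ be nonempty, with equally many points in all rows and columns. For $0\ls k\ls n$ cut $\{1,\dots,4^n\}^2$ into $16^k$ equal square blocks. Suppose that the blocks which meet $E$ contain equally many of its points, and let $4^kM_k$ be their number. Then $a=|E|^{-1/2}1_E$ satisfies
$$
K^{-1}\sum_{k=0}^n\log(2M_k)\ls\cS(a)\ls K\sum_{k=0}^n\log(2M_k).
$$
\end{colo}
\begin{dwd}
We use formula (\ref{dual}) below. For $k>n$ put $M_k=4^{k-n}M_n$. Each column or row of generation $k$ contains $M_k$ squares of positive mass, and their masses are equal. Hence its bricks of positive mass arise in at most $\log(2M_k)$ steps, and the bricks of one step are disjoint. By the Cauchy--Schwarz inequality, generation $k\ls n$ contributes at most $K\log(2M_k)$ to (\ref{dual}). For $k>n$ only $2\cdot4^n$ closed columns and as many closed rows can meet $T_a$, so the contribution is at most $K2^{n-k}\log(2M_k)$.

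For the lower bound let $\mu$ be uniform on $4^{-n}E$, so that $\mu(B)=\nu_a(B)$ in generations $k\ls n$. Every square is the median of one vertical brick, and the first $i$ steps produce fewer than $2^i$ bricks in a column. Thus at least half of the mass lies in squares contained in at least $K^{-1}\log(2M_k)$ bricks of generation $k$.
\end{dwd}
\begin{rema}
Let $E$ be the graph of the map which permutes the $n$ digits in base $4$ by a permutation $\sigma$. Then $\log M_k=2\,\#\{i>k:\sigma(i)\ls k\}$, so for $n\gs1$ the constant $\cS(a)$ is of order $n+\sum_i|\sigma(i)-i|$. Thus every order between $\log N$ and $\log^2N$, $N=4^n$, occurs already for $N\times N$ permutation matrices.
\end{rema}
\begin{rema}\label{olej}
The preprint \cite{Ole} claims that (i) holds whenever the row norms and the column norms of $a$ satisfy the one-parameter criterion. Place along the diagonal constant square blocks of side $4^{2^j}$, the $j$-th one having sum of squares $7\cdot8^{-j}$, $j\gs1$. The row and column norms satisfy the Rademacher--Menshov condition. However, Corollary \ref{c1} applied to one block, with independent signs outside it, gives $\cS(a)\gs K^{-1}2^{j/2}$ for every $j$. So (i) fails.
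\end{rema}
Theorem \ref{t1} follows by chaining. The proof of Theorem \ref{t2} is a lower bound for the trace norm of a Hardy operator with two weights. It does not use the one-parameter theorem.

Some ingredients are known. Lemma \ref{minimax} is the usual passage between weak and ordinary majorizing measures (cf.\ \cite{Tal,Bed3}). Splitting at medians comes from nearly optimal search trees \cite{Meh}. Norms of triangular matrices were linked with the Rademacher--Menshov theorem in \cite{KP}, and weighted trace norms give lower bounds for related problems in \cite{MNT}. The choice of bricks was suggested by the inequality of Diaconis and Graham \cite{DG}, which compares $\sum|\sigma(i)-i|$ with the number of inversions. We do not treat three or more parameters.

\section{Notation and Preliminaries}

\noindent{\bf Majorizing measures}
\smallskip

\noindent
Integrating the sum in the definition of $\cM(m)$ with respect to $m$, we get
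\begin{equation}\label{self}
\sum_B\sqrt{m(\bar B)\nu(B)}\ls\cM(m).
\end{equation}
\begin{lema}\label{minimax}
With the supremum taken over finitely supported $\mu\in\cP(T)$,
\begin{equation}\label{dual}
\cM(T,\nu)=\sup_\mu\sum_B\sqrt{\mu(\bar B)\nu(B)} .
\end{equation}
\end{lema}
\begin{dwd}
Let $s$ be the right-hand side. If $\cM(m)<\infty$, the Cauchy--Schwarz inequality and (\ref{self}) give
$$
\Big(\sum_B\sqrt{\mu(\bar B)\nu(B)}\Big)^2\ls\sum_B\mu(\bar B)\sqrt{\frac{\nu(B)}{m(\bar B)}}\cdot\sum_B\sqrt{m(\bar B)\nu(B)}\ls\cM(m)^2 .
$$
Conversely, enumerate the bricks as $B_1,B_2,\dots$. Take a finite $F\subset T$ which realizes every pattern of membership in $\bar B_1,\dots,\bar B_n$ occurring in $T$. Let $m_n$ maximize $\sum_{i\ls n}\sqrt{\mu(\bar B_i)\nu(B_i)}$ over $\mu\in\cP(F)$. Differentiating along $(1-u)m_n+u\delta_t$ at $u=0$ we obtain
$$
\sum_{i\ls n,\ t\in\bar B_i}\sqrt{\nu(B_i)/m_n(\bar B_i)}\ls s
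$$
for $t\in F$, hence for $t\in T$. If $m$ is a weak limit of a subsequence, then $m(\bar B)\gs\limsup m_n(\bar B)$ along it. So $\cM(m)\ls s$.
\end{dwd}

\noindent{\bf Weights and chains}
\smallskip

\noindent
In the rest of this section $\mu$ is a finitely supported probability measure on $(0,1]^2$. We put
$$
w(U):=\sqrt{\mu(U)\nu(U)} .
$$
The function $w$ is superadditive on disjoint sets, which we shall use constantly. Let $\cA$ be the sum of $w$ over all columns and rows of all generations, and let $A_k$ be the sum of $w$ over the squares of generation $k$. Then $A_k$ is nonincreasing, $\cA\gs1$ and $\sum_kA_k\ls\cA$.

The {\em depth} of a square $Q$ of generation $k$ is
$$
D(Q):=\log\frac{4^{-k}}{\nu(Q)}\in[0,\infty].
$$
A column contains at most $2^u$ squares of its own generation with depth at most $u$. The sums $\cA$, $\sum_Bw(B)$ and $\sum_Qw(Q)D(Q)^2$ are finite, because each atom of $\mu$ contributes a geometrically convergent series.

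A {\em chain} is a family of nested sets in which every member has at most half of the $\nu$-mass of each larger one. For a chain $\cal C$,
\begin{equation}\label{chain}
\sum_{U\in\cal C}w(U)\ls4\max_{U\in\cal C}w(U).
\end{equation}
We say that $I\times J$ {\em crosses} the height $y$ if $y$ is interior to $J$. The vertical bricks of one column which cross a given height form a chain.
\medskip

\noindent{\bf The trace norm}
\smallskip

\noindent
Let $\|\cdot\|_1$ denote the trace norm. We use two standard facts. If $(u_i)$ and $(v_j)$ are orthogonal systems of vectors of norm at most $1$, the matrix $(\langle Gu_i,v_j\rangle)$ has trace norm at most $\|G\|_1$. The trace norm of a matrix is at least the sum of the trace norms of disjoint diagonal blocks. We define
$$
H_\mu:L^2(\nu)\to L^2(\mu),\qquad H_\mu f(t)=\int_{R_t}f\,d\nu,\qquad \Gamma:=\|H_\mu\|_1+\cA .
$$
For a measure $\rho$ and disjoint sets $U,V$ let
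$$
h_\rho(U,V):=\sqrt{\tfrac12\min\{\rho(U),\rho(V)\}}\,\Big(\frac{1_U}{\rho(U)}-\frac{1_V}{\rho(V)}\Big),
$$
and $h_\rho(U,V)=0$ if the minimum vanishes. This function has $\rho$-mean zero and norm at most $1$ in $L^2(\rho)$.

\begin{lema}\label{one}
Let $\alpha,\beta$ be finite measures on $P=\{1,\dots,n\}$. Put $\omega(N)=\sqrt{\alpha(N)\beta(N)}$, and let $G$ be the matrix $(\sqrt{\alpha_i\beta_j}\,1_{i<j})$. There is a tree $\cN$ of intervals, whose root is $P$ and whose leaves are the singletons, in which every other member is partitioned into at most seven children, such that
$$
\sum_{N\in\cN}\omega(N)\ls K\big(\|G\|_1+\omega(P)\big).
$$
\end{lema}
\begin{dwd}
From an interval $N$ with at least two elements remove one, two or three points, so that the rest consists of four possibly empty intervals $N_1<N_2<N_3<N_4$ with $\alpha(N_i)\ls\alpha(N)/4$. The children of $N$ are the removed points and the nonempty $N_i$. The singletons contribute at most $\omega(P)$. Let $\Omega$ be the sum of $\omega$ over the other members.

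Call $N$ regular if $\omega(N_i)\gs\omega(N)/10>0$ for all $i$. If $N$ is not regular, then
$$
\sum_i\omega(N_i)\ls\Big(\frac1{10}+\frac{\sqrt3}2\Big)\omega(N)\ls0.97\,\omega(N).
$$
Hence $\Omega\ls\omega(P)+0.97\,\Omega+\sum_{N\ {\rm regular}}\omega(N)$.

If $N$ is regular, each $N_i$ carries at least $1/100$ of $\alpha(N)$ and of $\beta(N)$. The functions $u_N=h_\alpha(N_1,N_3)$ are orthogonal in $L^2(\alpha)$, and the functions $v_N=h_\beta(N_2,N_4)$ are orthogonal in $L^2(\beta)$. The operator $G'f(j)=\sum_{i<j}f(i)\alpha_i$ from $L^2(\alpha)$ to $L^2(\beta)$ has trace norm $\|G\|_1$. Since $G'u_N$ is constant on $N_2$ and zero on $N_4$, we find $\langle G'u_N,v_N\rangle\gs\omega(N)/200$. Thus the regular intervals contribute at most $200\|G\|_1$.
\end{dwd}

Let $\mu'$ and $\mu''$ be the images of $\mu$ under $t\mapsto(t_1,1)$ and $t\mapsto(1,t_2)$. The same argument applies to the tree $\bigcup_k\cD_k$, with $N_1,\dots,N_4$ the quarters of $N$, with $\alpha$ the Lebesgue measure and $\beta$ a marginal of $\mu$. It gives
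\begin{equation}\label{marg}
\cA\ls K\big(1+\|H_{\mu'}\|_1+\|H_{\mu''}\|_1\big).
\end{equation}
The next lemma lets us add up one-dimensional estimates from all the columns.

\begin{lema}\label{pinch}
For each $I\in\bigcup_k\cD_k$ let $P_I$ be a finite partition of $(0,1]$ into intervals, such that $P_{I'}$ refines $P_I$ when $I'\subset I$. Fix integers $g\gs1$ and $1\ls e_1<e_2<e_3<e_4\ls4^g$. Let $I^i$ be the $e_i$-th of the $4^g$ equal subintervals of $I$. For $J\in P_I$ put
$$
\alpha_J=\min\{\nu(I^1\times J),\nu(I^3\times J)\},\qquad\beta_J=\min\{\mu(I^2\times J),\mu(I^4\times J)\}.
$$
Let $\omega_I,\cN_I$ be given by Lemma \ref{one} for these measures on the ordered set $P_I$. Then
$$
\sum_I\sum_{N\in\cN_I}\omega_I(N)\ls Kg\Gamma .
$$
\end{lema}
\begin{dwd}
Let $u_{I,J}=h_\nu(I^1\times J,I^3\times J)$ and $v_{I,J}=h_\mu(I^2\times J,I^4\times J)$. Restrict the generation of $I$ to one residue class modulo $g$. If $I'\subsetneq I$, then $u_{I,J}$ is constant on each $I'\times J'$ with $J'\in P_{I'}$. Hence the $u_{I,J}$ are orthogonal in $L^2(\nu)$. Likewise the $v_{I,J}$ are orthogonal in $L^2(\mu)$.

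If $J<J'$, then $H_\mu u_{I,J}$ equals $\sqrt{\alpha_J/2}$ on $I^2\times J'$ and $0$ on $I^4\times J'$. So $\langle H_\mu u_{I,J},v_{I,J'}\rangle=\frac12\sqrt{\alpha_J\beta_{J'}}$. If $J>J'$ this product vanishes. If $J=J'$ its modulus is at most the product of the $L^1$ norms, which is $2\sqrt{\alpha_J\beta_J}$.

Thus the block belonging to $I$ is half of the matrix $G_I$ of Lemma \ref{one}, plus a diagonal matrix of trace norm at most $2w([I])$. Summing over blocks and residue classes, $\sum_I\|G_I\|_1\ls2g\|H_\mu\|_1+4\cA$. Since $\omega_I(P_I)\ls w([I])$, Lemma \ref{one} ends the proof.
\end{dwd}

\noindent{\bf The main construction}
\smallskip

\noindent
Lemma \ref{pinch} is useful only if the sets $I\times J$ have mass in all four vertical strips. To achieve this for both measures, we construct partitions which are refined very slowly in the vertical direction.

Fix $0<\va<1$, and an integer $L_0\gs1$ such that
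\begin{equation}\label{L0}
5g\ls2^{\va g}\quad\mbox{for all }g\gs L_0 .
\end{equation}
In particular $\va L_0\gs2$. We write $K_\va$ for constants depending only on $\va$.

For a square $Q$ of generation $l$ let $d(Q)=L_0+\lceil D(Q)/\va\rceil$. We define its {\em release time} $r(Q)$ recursively. For the unit square it is $2L_0$. If $\hat Q$ is the parent of $Q$, then
$$
r(Q):=\left\{\begin{array}{ll}r(\hat Q)&\mbox{if }r(\hat Q)\gs l+d(Q),\\ l+2d(Q)&\mbox{otherwise.}\end{array}\right.
$$
Thus $r(Q)\gs r(\hat Q)$ and $r(Q)\gs l+d(Q)$. Moreover
\begin{equation}\label{reset}
r(\hat Q)<r(Q)<\infty\quad\Longrightarrow\quad r(Q)-l\ls2\big(r(Q)-r(\hat Q)\big).
\end{equation}
For $z\in(0,1]^2$ let $Q_l(z)=I_l(z)\times J_l(z)$ be the square of generation $l$ containing $z$. Put
$$
\ell_k(z):=\min\{l:\ r(Q_l(z))>k\},\qquad C_k(z):=I_k(z)\times J_{\ell_k(z)}(z).
$$
We have $\ell_k\ls k$, and $\ell_k$ is constant on $C_k(z)$. So the sets $C_k(z)$, called {\em cells} of generation $k$, partition every column of generation $k$. These partitions become finer as $k$ grows.

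We call $k$ a {\em jump} of $z$ if $\ell_k(z)>\ell_{k-1}(z)$, and then put $g_k=k-\ell_{k-1}(z)$. A jump means that $r(Q_{\ell_{k-1}})=k$. Hence this event and the number $g_k\gs L_0$ are determined by $C_{k-1}(z)$.

\begin{lema}\label{slow}
(a) If $g\gs L_0$, a column of generation $k$ contains at most $2^{2\va g}$ cells of generation $k$ with $\ell_k>k-g$.

\noindent(b) If $\ell_j(z)\gs p$ and $n>j$, the sum of $g_k$ over the jumps $k\in(j,n]$ of $z$ is at most $2(n-p)$.
\end{lema}
\begin{dwd}
(a) Consider such a cell with $\ell_k=l+1\gs1$, so that $k-g\ls l<k$. Then $r(Q_l)\ls k$, whence $D(Q_l)\ls\va g$. There are at most $g$ choices of $l$, then $2^{\va g}$ choices of $Q_l$, and then four choices of the cell. At most one cell has $\ell_k=0$. Now use (\ref{L0}).

(b) The first jump $k$ in $(j,n]$ has $g_k\ls k-p$. If $k'<k$ are consecutive jumps, then $Q_{\ell_{k-1}}$ has release time $k$ and its parent has release time $k'$. By (\ref{reset}), $g_k\ls2(k-k')$.
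\end{dwd}

\section{Proof of Theorem 1}

\begin{dwd}
By separability we may take all suprema over a countable subset of $T$. For $t\in(0,1]^2$ let $\pi_kt=(\xi_k,\eta_k)$ be the lower left corner of $Q_k(t)$. Then $X(\pi_0t)=0$, and $X(\pi_kt)\to X(t)$ in $L^2$. The set $R_{\pi_{k+1}t}\setminus R_{\pi_kt}$ is the disjoint union of
$$
(\xi_k,\xi_{k+1}]\times(0,\eta_k],\qquad(0,\xi_k]\times(\eta_k,\eta_{k+1}],\qquad(\xi_k,\xi_{k+1}]\times(\eta_k,\eta_{k+1}].
$$
Let $B_0\supset\dots\supset B_n$ be the vertical bricks of generation $k$ containing $t$. The median of $B_n$ is $Q_k(t)$. Let $b_i$ be the height of the bottom of $B_i$, and put $b_{n+1}=\eta_k$.

The first rectangle is the union of the sets $(\xi_k,\xi_{k+1}]\times(b_i,b_{i+1}]\subset B_i$. Given $B_i$, there are at most six possibilities for such a set when it is nonempty, because $b_{i+1}$ is then the bottom or the top of the median of $B_i$. The second rectangle is decomposed in the same way by horizontal bricks. The third one, if nonempty, is one of nine subrectangles of the median of $B_n$.

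So to each brick $B$ we can attach at most $15$ rectangles $R\subset B$, such that the sum $Y_B$ of the corresponding $|X(R)|$ satisfies
$$
|X(t)-X(\pi_nt)|\ls\sum_{B\ni t,\ {\rm gen}B\gs n}Y_B\quad\mbox{a.s.}
$$
By the Cauchy--Schwarz inequality, for $t\in T$ the square of the right-hand side is at most $\cM(m)\sum_{{\rm gen}B\gs n}Y_B^2\sqrt{m(\bar B)/\nu(B)}$. Suppose that $\E X(R)^2\ls\nu(R\cap U)$ for all $R$, where $U$ is a fixed set. Then
\begin{equation}\label{tail}
\E\sup_{t\in T\cap(0,1]^2}\big(X(t)-X(\pi_nt)\big)^2\ls225\,\cM(m)\sum_{{\rm gen}B\gs n}\sqrt{m(\bar B)\nu(B)}\,\frac{\nu(B\cap U)}{\nu(B)} .
\end{equation}
Taking $n=0$ and $U=(0,1]^2$, and using (\ref{self}), we get the inequality of the theorem. We also see that the left-hand side of (\ref{tail}) tends to $0$ as $n\to\infty$.

For $c\in4^{-n}\mathbb Z$ let $U$ be the strip $c-\delta<z_1\ls c+\delta$ in $(0,1]^2$, and put $X^U(t)=X(R_t\cap U)$. By (\ref{tail}) for $X^U$ and dominated convergence, $\E\sup_TX^U(t)^2\to0$ as $\delta\to0$. Let $s,t\in T$ satisfy $s_2=t_2>0$ and $|s_1-t_1|<\delta$. Then either $\pi_ns=\pi_nt$, or $X(s)-X(t)=X^U(s)-X^U(t)$ for one of these finitely many strips. The same holds with the coordinates exchanged.

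Since $T$ is a product, we may change one coordinate at a time. Letting $\delta\to0$ and then $n\to\infty$, we conclude that the modulus of continuity of $X$ on $T$ tends to $0$ in $L^2$. Being monotone in $\delta$, it tends to $0$ a.s.
\end{dwd}

\section{Proof of Theorem 2}

The heart of the proof is the following inequality.
\begin{prop}\label{main}
For every finitely supported probability measure $\mu$ on $(0,1]^2$ we have $\sum_Bw(B)\ls K\Gamma$.
\end{prop}
We need three lemmas. The first uses only the ordinary partitions into squares.

\begin{lema}\label{squares}
$\sum_Qw(Q)D(Q)\ls K\Gamma$, the sum being over all squares.
\end{lema}
\begin{dwd}
Let $w(Q)>0$, and let $Q'$ run over the $2^{48}$ subsquares of $Q$ which lie $12$ generations below it. Put $\eta=2^{-100}$. Call $Q$ {\em spread} if $w(Q')\gs\eta w(Q)$ for at least ten of the $Q'$. Write
$$
q=\frac{\nu(Q')}{\nu(Q)},\qquad\theta=\frac{w(Q')}{w(Q)}\ls\sqrt q,\qquad D=D(Q).
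$$
Then $D(Q')=D+\log(1/q)-24$. With $\kappa=\sum\theta\ls1$ and $\gamma=\sum\theta\log(1/q)-24\kappa\ls K$ we obtain
$$
\sum_{Q'}w(Q')D(Q')^2\ls w(Q)\big(\kappa D^2+2\gamma D+K\big).
$$
In all cases the bracket is at most $D^2+KD+K$.

Suppose that $Q$ is not spread. At most nine terms have $\theta\gs\eta$, and for them $\theta\log(1/q)\ls\sqrt q\log(1/q)\ls1.07$. For the others $\theta\log(1/q)\ls\sqrt\eta\,q^{1/4}\log(1/q)\ls3\sqrt\eta$. Hence $\gamma\ls11-24\kappa$. If $\kappa\gs1/2$, then $\gamma\ls-1$. If $\kappa<1/2$, the bracket is at most $D^2/2+22D+K$. Either way it is at most $D^2-2D+K$.

Now sum over all $Q$. The terms $wD^2$ cancel, except for those of the first twelve generations, whose sum is at most $K$. Therefore
\begin{equation}\label{spread}
\sum_Qw(Q)D(Q)\ls K\cA+K\sum_{Q\ {\rm spread}}w(Q)D(Q).
\end{equation}
Ten distinct subsquares occupy at least four columns or at least four rows. By symmetry, and at the cost of a universal factor, it suffices to bound the sum over those $Q$ which have a subsquare with $\theta\gs\eta$ in each of four prescribed subcolumns $e_1<\dots<e_4$.

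Apply Lemma \ref{pinch} with $g=12$ and $P_I=\cD_k$ for $I\in\cD_k$. For such a square $Q=I\times J$ we have $\eta^2\nu(Q)\ls\alpha_J\ls\nu(Q)$ and $\beta_J\gs\eta^2\mu(Q)$. Thus
$$
w(Q)D(Q)\ls\eta^{-2}\omega_I(\{J\})\log(4^{-k}/\alpha_J).
$$
We telescope the logarithm along the branches of $\cN_I$. Using superadditivity and $\sqrt q\log(1/q)\ls2$, with $N'$ running over the children of $N$, we get
\begin{eqnarray*}
\sum_J\omega_I(\{J\})\log\frac{4^{-k}}{\alpha_J}&\ls&\omega_I(P_I)\log\frac{4^{-k}}{\alpha(P_I)}+\sum_{N\in\cN_I}\sum_{N'}\omega_I(N')\log\frac{\alpha(N)}{\alpha(N')}\\
&\ls&2w([I])+14\sum_{N\in\cN_I}\omega_I(N).
\end{eqnarray*}
The sum over $I$ is at most $K\Gamma$, and (\ref{spread}) ends the proof.
\end{dwd}

The second lemma bounds the cost of the delay in the main construction.

\begin{lema}\label{wait}
$\sum_Qw(Q)\,(r(Q)-{\rm gen}\,Q)\ls K_\va\Gamma$.
\end{lema}
\begin{dwd}
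Let $Q$ have generation $l$ and $w(Q)>0$. By construction $r(Q)=j+2d(Q^*)$ for a square $Q^*\supset Q$ of generation $j\ls l$. Both $r(Q)-l$ and $l-j$ are at most $2d(Q^*)$. The squares with $D(Q^*)<32$ contribute at most $K_\va\cA$.

Fix a power of two $u\gs32$, put $s=u/32$, and consider the squares $Q$ with $u\ls D(Q^*)<2u$. For them $r(Q)-l$ and $l-j$ are at most $K_\va u$.

Suppose first that $j\gs s$ and that the squares of generations $j-s,\dots,j$ containing $Q^*$ all have depth at least $u/2$. One of them has generation $l-is$ with an integer $0\ls i\ls K_\va$. By superadditivity, the sum of $w(Q)$ over these $Q$ is at most $K_\va\sum_{D(Q')\gs u/2}w(Q')$.

Otherwise some $Q'\supset Q^*$, at most $s$ generations above $Q^*$, has $D(Q')<u/2$; if $j<s$ the unit square will do. Then $\nu(Q^*)\ls2^{-u/2}\nu(Q')$, so $w(Q^*)\ls2^{-u/4}w(Q')$. A given $Q'$ serves at most $2\cdot16^s=2\cdot2^{u/8}$ squares $Q^*$. Hence the sum of $w(Q)$ over these $Q$ is at most $K_\va u2^{-u/8}\cA$.

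Multiply both bounds by $K_\va u$, sum over $u$, and apply Lemma \ref{squares}.
\end{dwd}

Let $\rho$ be $\mu$ or $\nu$. A cell $C$ is {\em $\rho$-bad} if one of its four vertical quarters has $\rho$-mass less than $\rho(C)/8$. Let $Z_k^\rho$ be the union of the $\rho$-bad cells of generation $k$. A vertical brick $B$ of generation $k$ is {\em bad} if $\rho(B\cap Z_k^\rho)>\rho(B)/2$ for $\rho=\mu$ or for $\rho=\nu$. The third lemma says that bad bricks are rare.

\begin{lema}\label{bad}
Let $L\gs L_0$ and $p\gs0$ be integers, let $p+2L\ls j<p+3L$ and $I\in\cD_j$. Let $N\subset[I]$ be a union of cells of generation $j$ with $\ell_j\gs p$, and assume that $w(N)>2^{-7\va L}w([I])$. For $I'\subset I$ let $b(I')$ be the largest $w(B)$ among the bad bricks $B\subset N$ of the column $[I']$, or $0$ if there are none. Then
$$
\sum_{k=j}^{p+9L-1}\ \sum_{I'\in\cD_k,\ I'\subset I}b(I')\ls K\sqrt\va\,L\,w(N).
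$$
\end{lema}
\begin{dwd}
Let $\rho\in\{\mu,\nu\}$. The assumption gives $\rho(N)\gs2^{-14\va L}\rho([I])$. Choose $z$ at random according to $\rho$ conditioned on $N$. For $k\gs j$, the conditional law of $z$ given $C_k$ is $\rho$ conditioned on $C_k$. Let $\tau=\tau^\rho$ be the first $k\gs j$ such that
$$
4^{k-j}\rho([I_k])>2^{15\va L}\rho([I]),
$$
or $\tau=p+9L$ if this does not happen earlier. It is a stopping time depending only on $z_1$, and $\tau^\nu=p+9L$. With $C_k'=I_{k+1}\times J_{\ell_k}$ we have
\begin{equation}\label{ident}
\sum_{k=j}^{\tau-1}\log\frac{4\rho(C_k')}{\rho(C_k)}
=\log\frac{4^{\tau-j}\rho(C_\tau)}{\rho([I])}+\log\frac{\rho([I])}{\rho(C_j)}+\sum_{k=j}^{\tau-1}\log\frac{\rho(C_k')}{\rho(C_{k+1})} .
\end{equation}
Given $C_k$, the expectation of the $k$-th term on the left is the relative entropy of the distribution of mass among the quarters of $C_k$ with respect to the uniform one. It is nonnegative, and by Pinsker's inequality it is at least $1/32$ if $C_k$ is $\rho$-bad.

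We bound the three terms on the right.
\begin{itemize}
\item Since $C_\tau\subset[I_{\tau-1}]$, the first is at most $2+15\va L$.
\item By Lemma \ref{slow}(a), $N$ consists of at most $2^{6\va L}$ cells. So the expectation of the second is at most $14\va L+6\va L$.
\item If $k+1$ is not a jump, then $C_{k+1}=C_k'$. If it is a jump, then $C_k'$ is cut into at most $2^{2\va g_{k+1}}$ cells by Lemma \ref{slow}(a), and the conditional expectation of the $k$-th summand is at most $2\va g_{k+1}$. By Lemma \ref{slow}(b), the expectation of the third term is at most $36\va L$.
\end{itemize}
Taking expectations in (\ref{ident}) we obtain
\begin{equation}\label{rare}
\sum_{k=j}^{p+9L-1}\rho\big(N\cap Z_k^\rho\cap\{\tau^\rho>k\}\big)\ls K\va L\,\rho(N).
\end{equation}
The set $\{\tau^\mu<p+9L\}\subset[I]$ is a disjoint union of columns, each of which has a share of $\nu([I])$ at most $2^{-15\va L}$ times its share of $\mu([I])$. Its $\nu$-mass is thus at most $2^{-\va L}\nu(N)\ls\va\nu(N)$, by (\ref{L0}). Put
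$$
E_k^\nu=Z_k^\nu\cup\{\tau^\mu\ls k\},\qquad E_k^\mu=Z_k^\mu\cap\{\tau^\mu>k\}.
$$
By (\ref{rare}), $\sum_k\rho(N\cap E_k^\rho)\ls K\va L\rho(N)$ for both measures.

A column of generation $k$ lies either in $\{\tau^\mu\ls k\}$ or in its complement. So a bad brick $B$ in it satisfies $\rho(B)\ls2\rho(B\cap E_k^\rho)$ for one of the measures. With $N'=N\cap[I']$ this gives
$$
b(I')\ls\sqrt{2\mu(N')\,\nu(N'\cap E_k^\nu)}+\sqrt{2\nu(N')\,\mu(N'\cap E_k^\mu)} .
$$
It remains to apply the Cauchy--Schwarz inequality in $I'$ and in $k$, which takes at most $7L$ values.
\end{dwd}

\noindent{\bf Proof of Proposition \ref{main}.}
By symmetry it is enough to bound the sum $\Sigma<\infty$ of $w(B)$ over vertical bricks. For a union $U$ of squares of generation $k$ let $\tilde w_k(U)$ be the sum of $w$ over these squares. By superadditivity, $w(U)-\tilde w_k(U)$ is nonnegative and increases with $U$. We divide the bricks $B=I\times J$, $I\in\cD_k$, into four types.
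\smallskip

\noindent{\em Type 1:} $w(B)\ls2\tilde w_k(B)$. A square $Q$ lies in at most $1+D(Q)$ vertical bricks of its generation. By Lemma \ref{squares}, these bricks contribute at most $K\Gamma$.
\smallskip

Every other brick contains at least two squares. Let $Q(B)$ be the smallest square containing it, and let $l<k$ be the generation of $Q(B)$. Then $B$ crosses one of the three heights which divide $Q(B)$ into horizontal quarters.
\smallskip

\noindent{\em Type 2:} the remaining bricks with $k-l\ls8(r(Q(B))-l)$. Fix $Q=Q(B)$ and $k$. In each column these bricks form at most three chains, so by (\ref{chain}) their total weight is at most $12w(Q)$. By Lemma \ref{wait}, type 2 contributes at most $K_\va\Gamma$.
\smallskip

\noindent{\em Type 3:} the remaining bricks which are not bad. Apply Lemma \ref{pinch} with $g=1$ to the partitions $P_I$ given by the cells. Since $r(Q(B))<k$, the interval $J$ is not contained in one element of $P_I$. Let $N\in\cN_I$ be the smallest member covering $J$. Then $B$ crosses one of at most six heights separating the children of $N$. Since $B$ is not bad,
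$$
\alpha(N)\gs\tfrac18\nu(B\setminus Z_k^\nu)\gs\tfrac1{16}\nu(B),\qquad\beta(N)\gs\tfrac1{16}\mu(B).
$$
By (\ref{chain}), the bricks attached to $N$ have total weight at most $K\omega_I(N)$. So type 3 contributes at most $K\Gamma$.
\smallskip

\noindent{\em Type 4:} all other bricks. They are bad, they satisfy $w(B)\ls2(w(B)-\tilde w_k(B))$, and $k-l>8(r(Q(B))-l)$. Let $L$ be the power of two with $4L\ls k-l<8L$, and let $p=L\lfloor l/L\rfloor$. We say that $B$ has {\em class} $(p,L)$. Since $L>r(Q(B))-l\gs L_0$, we have
\begin{equation}\label{class}
p\ls l<p+L,\qquad r(Q(B))<p+2L,\qquad p+4L\ls k<p+9L .
\end{equation}
We shall compare the bricks of one class with bricks of earlier generations.

Fix $(p,L)$, an integer $j\in[p+2L,p+3L)$ and $I\in\cD_j$. A {\em root} is a set $I\times J_0$, $J_0\in\cD_p$, on which $\ell_j>p$. We partition each root into the {\em atoms}
$$
I\times J_{\min\{\ell_j(z),\,p+L\}}(z).
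$$
Atoms are unions of cells of generation $j$. By Lemma \ref{slow}(a) there are at most $2^{6\va L}$ of them in $[I]$. Split each root at medians as in the definition of bricks, with atoms in the place of squares. The resulting sets, other than the roots themselves, are called {\em nodes}. Each node has its own median atom, so there are at most $2^{6\va L}$ nodes.

Let $B\subset[I]$ have class $(p,L)$. By (\ref{class}) it lies in a root, but not in a single atom. Attach it to the smallest root or node which contains it. Then $B$ crosses the bottom or the top of the median atom of this set. Hence the bricks of one column $[I']$ attached to a given set form at most two chains. We distinguish three cases.

First, the bricks of $[I']$, $I'\in\cD_k$, attached to a root $I\times J_0$ have total weight at most
$$
16\big(w(I'\times J_0)-\tilde w_k(I'\times J_0)\big).
$$
Sum this over $I'\in\cD_k$, over $J_0\in\cD_p$ and over the $5L$ values of $k$. The result is at most
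$$
\Delta(p,L):=\left\{\begin{array}{ll}80L\,(A_p-A_{p+9L})&\mbox{if }p\gs L,\\[2pt]
16\sum_{4L\ls k<9L}\sum_{I'\in\cD_k}w([I'])&\mbox{if }p=0.\end{array}\right.
$$
Here $p$ runs over multiples of $L$, and $L$ over powers of two. Therefore
\begin{equation}\label{roots}
\sum_{p,L}\Delta(p,L)\ls720\sum_LLA_L+32\cA\ls K\cA .
\end{equation}

Second, the bricks attached to nodes with $w(N)\ls2^{-7\va L}w([I])$ have total weight at most $8\cdot5L\cdot2^{-\va L}w([I])$.

Third, by Lemma \ref{bad}, the bricks attached to any other node $N$ have total weight at most $K\sqrt\va Lw(N)$.

We sum over $I\in\cD_j$ and average over the $L$ values of $j$. This shows that the class $(p,L)$ contributes at most
\begin{equation}\label{oneclass}
\Delta(p,L)+\sum_{j=p+2L}^{p+3L-1}\ \sum_{I\in\cD_j}\Big(40\cdot2^{-\va L}w([I])+K\sqrt\va\sum_{N\ {\rm node}}w(N)\Big).
\end{equation}
Now fix $j$ and $I\in\cD_j$. For each $L$ at most one value of $p$ involves this $j$. We claim that
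\begin{equation}\label{nodes}
\sum_L\sum_{N\ {\rm node}}w(N)\ls8\sum_{B\ {\rm brick\ of}\ [I]}w(B).
\end{equation}
Indeed, if $L'\ls L/4$, then $p'>j-3L'>j-L\gs p+L$. So a root for $L'$ is either contained in an atom for $L$ or disjoint from all these atoms. A node has at most half of the $\nu$-mass of its root. Hence, if we keep only the $L$ with $\log L$ of a fixed parity, any nodes with a common point form a chain.

A node is a stack of squares of generation $j$, and it contains the median of the smallest brick of $[I]$ which contains it. So the nodes of one parity assigned in this way to a given brick form a chain. Then (\ref{chain}) gives (\ref{nodes}).

By (\ref{L0}) we have $\sum_L2^{-\va L}\ls1$. From (\ref{roots}), (\ref{oneclass}) and (\ref{nodes}) it follows that type 4 contributes at most $K\cA+K\sqrt\va\,\Sigma$. Altogether
$$
\Sigma\ls K_\va\Gamma+K\sqrt\va\,\Sigma ,
$$
where $K$ does not depend on $\va$. We choose $\va$ so that $K\sqrt\va\ls1/2$.
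\par\rightline{$\blacksquare$}

\noindent{\bf Proof of Theorem \ref{t2}.}
Fields with orthogonal increments are exactly the fields $X(t)=W1_{R_t}$, where $W$ is a linear isometry of $L^2(\nu)$ into the $L^2$ space of a probability measure.

Let $\mu$ be a probability measure with finite support $F\subset(0,1]^2$. The polar decomposition gives a contraction $V:L^2(\nu)\to L^2(\mu)$ with
$$
\|H_\mu\|_1={\rm tr}(VH_\mu^*)=\sum_{t\in F}\mu(\{t\})\,(V1_{R_t})(t).
$$
Regard $(F,\mu)$ as a probability space, and let $\zeta$ be an independent isonormal Gaussian process on $L^2(\nu)$. Then $Wf=Vf+\zeta((1-V^*V)^{1/2}f)$ is an isometry. By Jensen's inequality the corresponding field satisfies
\begin{equation}\label{field}
\|H_\mu\|_1\ls\E\max_{t\in F}|X(t)| .
\end{equation}

Now let $\mu\in\cP(T)$ have $n$ atoms. Move each atom by $(\pm\delta,\pm\delta)$ with equal probabilities, truncate the coordinates to $[\delta,1]$, and call the resulting measure $\mu_\delta$. For any finite family of bricks and all small $\delta$ we have $\mu_\delta(B)\gs\mu(\bar B)/4$.

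Since $T$ is a product containing $(1,1)$, the atoms of $\mu_\delta$, $\mu_\delta'$ and $\mu_\delta''$ lie within $\delta$ of $T$ in each coordinate. By (\ref{field}), the three corresponding trace norms are at most $\cS(T,\nu)+4n\sqrt{2\delta}$. Also $\cS(T,\nu)\gs1$. Apply Proposition \ref{main} and (\ref{marg}) to $\mu_\delta$, and let $\delta\to0$. We get
$$
\sum_B\sqrt{\mu(\bar B)\nu(B)}\ls K\cS(T,\nu).
$$
By Lemma \ref{minimax}, $\cM(T,\nu)\ls K\cS(T,\nu)$.
\smallskip

\noindent
Suppose that $\cM(T,\nu)=\infty$. For a Borel set $U$ let $s(U)$ be the supremum of $\|\max_{t\in F}|W1_{R_t\cap U}|\,\|_2$ over isometries $W$ and finite $F\subset T$. This function is subadditive on disjoint sets and infinite on the unit square. So there are decreasing squares $Q_k$ of generation $k$ with $s(Q_k)=\infty$.

Since $\nu(Q_k)\to0$, we can find disjoint sets $U_n$ of the form $Q_k\setminus Q_{k'}$, isometries $W_n$ and finite sets $F_n\subset T$ such that
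$$
Y_n=\max_{t\in F_n}|W_n1_{R_t\cap U_n}|\quad\mbox{satisfies}\quad\|Y_n\|_2>n,\qquad n\gs1 .
$$
Multiply the underlying probability by $f_n^2=(1+Y_n^2/\E Y_n^2)/2$ and divide $W_n$ by $f_n$. The new $W_n$ is still an isometry. The new $Y_n$ has the same second moment and satisfies $Y_n^2\ls2\E Y_n^2$. Hence $Y_n\gs n/2$ with probability at least $1/3$.

Let $U_0$ be the complement of $\bigcup_{n\gs1}U_n$, and let $W_0$ be any isometry. Realize the $W_n$ independently, take further independent random signs $\sigma_n$, and put
$$
X(t)=\sum_{n\gs0}\sigma_nW_n1_{R_t\cap U_n}.
$$
This field has orthogonal increments. By the Borel--Cantelli lemma, $\limsup Y_n=\infty$ a.s.

Condition on all the $W_n$, and let $\Xi$ be the set of sign sequences for which $|X|\ls c$ on $\bigcup F_n$. Whenever $Y_n>c$, the set $\Xi$ is disjoint from its image under the change of the $n$-th sign. But the measure of the symmetric difference of these two sets tends to $0$ as $n\to\infty$. Hence $\Xi$ is a null set for every $c$, and $X$ is a.s.\ unbounded on $\bigcup F_n$.
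\par\rightline{$\blacksquare$}

\section{Proof of Theorem 3}

\begin{dwd}
Given an orthonormal system, define
$$
X(t)=\sum_{a_{ij}\neq0}\frac{\nu_a(R_t\cap R_{ij})}{a_{ij}}\,\phi_{ij}.
$$
Then $X(x_i,y_j)=S_{ij}$, and
$$
\E X(R)^2=\sum_{a_{ij}\neq0}\frac{\nu_a(R\cap R_{ij})^2}{a_{ij}^2}\ls\nu_a(R).
$$
Theorem \ref{t1} gives $\cS(a)\ls15\cM(T_a,\nu_a)$. Under (iv) it also gives the continuity of $X$ on $T_a$, which implies (ii). Clearly (ii) implies (i).

Assume (i). Changing the signs of the $\phi_{ij}$ in one row and subtracting the two series, we see that every row converges a.s. The same holds for columns. Almost surely the $S_{ij}$ are bounded for $i,j\gs n$, with some random $n$. The remaining partial sums involve only the first $n$ rows or the first $n$ columns, so they are bounded too. Thus (iii) holds.

Finally, let $X$ have orthogonal increments for $\nu_a$. Put $\phi_{ij}=X(R_{ij})/a_{ij}$ if $a_{ij}\neq0$, and use independent random signs for the other indices. This system is orthonormal and $S_{ij}=X(x_i,y_j)$. The values of $X$ at the other points of $T_a$ are $L^2$ limits of partial sums, so $\sup_{T_a}|X|=\sup_{i,j}|S_{ij}|$ a.s. By Theorem \ref{t2}, $\cM(T_a,\nu_a)\ls K\cS(a)$, and (iii) fails whenever (iv) fails.
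\end{dwd}

\begin{thebibliography}{99}
\bibitem{Agn} R. P. Agnew, On double orthogonal series, {\em Proc. London Math. Soc.} (2) 33 (1932), 420--434.
\bibitem{Bed1} W. Bednorz, A theorem on majorizing measures, {\em Ann. Probab.} 34 (2006), 1771--1781.
\bibitem{Bed2} W. Bednorz, H\"older continuity of random processes, {\em J. Theoret. Probab.} 20 (2007), 917--934.
\bibitem{Bed3} W. Bednorz, The complete characterization of a.s.\ convergence of orthogonal series, {\em Ann. Probab.} 41 (2013), 1055--1071.
\bibitem{DG} P. Diaconis and R. L. Graham, Spearman's footrule as a measure of disarray, {\em J. Roy. Statist. Soc. Ser. B} 39 (1977), 262--268.
\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, {\em Studia Math.} 34 (1970), 43--68.
\bibitem{KR} S. Kwapie\'n and J. Rosi\'nski, Sample H\"older continuity of stochastic processes and majorizing measures, {\em Progr. Probab.} 58, Birkh\"auser, 2004, 155--163.
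\bibitem{MNT} J. Matou\v sek, A. Nikolov and K. Talwar, Factorization norms and hereditary discrepancy, {\em Int. Math. Res. Not.} (2020), 751--780.
\bibitem{Meh} K. Mehlhorn, Nearly optimal binary search trees, {\em Acta Inform.} 5 (1975), 287--295.
\bibitem{Mor} F. M\'oricz, Moment inequalities for the maximum of partial sums of random fields, {\em Acta Sci. Math. (Szeged)} 39 (1977), 353--366.
\bibitem{MT} F. M\'oricz and K. Tandori, On the divergence of multiple orthogonal series, {\em Acta Sci. Math. (Szeged)} 42 (1980), 133--142.
\bibitem{Ole} J. Olejnik, On a complete characterization of a.s.\ convergence of multiple orthogonal series, arXiv:1110.3942.
\bibitem{Pas} A. Paszkiewicz, A complete characterization of coefficients of a.e.\ convergent orthogonal series and majorizing measures, {\em Invent. Math.} 180 (2010), 55--110.
\bibitem{Tal} M. Talagrand, Sample boundedness of stochastic processes under increment conditions, {\em Ann. Probab.} 18 (1990), 1--49.
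\end{thebibliography}

\end{document}
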